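\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A short proof of Garcia-Fritz's height inequality over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vojta's conjectures, function fields, Hasse-Schmidt differentials.}

\begin{abstract}
We give a short proof of a theorem of Garcia-Fritz on heights and truncated counting functions for divisors with $\omega$-integral components. After pulling $\omega$ back to a curve, the coefficient of a monomial with the fewest factors is a twisted pluricanonical form, and the theorem follows by counting its zeros. The only tool is the chain rule. In genus zero the argument gives a stronger inequality.
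\end{abstract}

\maketitle

\section{Introduction}

Vojta's conjectures \cite{Voj87} predict that, away from an exceptional set, the height of a point is controlled by the way in which the point meets a divisor. Their strongest versions use \emph{truncated} counting functions. For hyperplanes over the function field of a complex curve, a truncated inequality is obtained by counting the zeros of a Wronskian \cite{Vol85,BM86,Wan96,Nog97}.

Building on the method of $\omega$-integral curves in \cite{Voj00}, Garcia-Fritz \cite{Gar22} replaced the Wronskian by an arbitrary Hasse-Schmidt differential $\omega$, and the hyperplanes by hypersurfaces on which $\omega$ vanishes. She deduced cases of the conjectures of Vojta and Campana for surfaces, with explicit exceptional sets. In this note we give a short proof of her main theorem, which reads as follows (the notation is recalled in Section \ref{prelim}).

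\begin{theorem}[Garcia-Fritz {\cite[Theorem 1.1]{Gar22}}]\label{main}
Let $X$ be a smooth complex projective variety with $\dim X\geq 2$, let $\mathcal{L}$ be an invertible sheaf on $X$, and let $\omega\in H^0(X,\mathcal{L}\otimes(HS^m_X)_r)$ with $m,r\geq 1$. Let $D=D_1+\cdots+D_q$ be a strict normal crossings divisor, where each $D_i$ is a smooth $\omega$-integral hypersurface. Consider a nonconstant morphism $\phi\colon C\to X$ from a smooth projective curve of genus $g$, with $\phi(C)\not\subseteq\mathrm{supp}(D)$. Then $\phi(C)$ is $\omega$-integral whenever
\begin{equation}\label{hyp}
h_{X,\mathcal{O}(D)}(\phi)-h_{X,\mathcal{L}}(\phi)>\sum_{i=1}^q N^{(m)}(D_i,\phi)+2r\max\{0,g-1\}.
\end{equation}
\end{theorem}

In a local coordinate $t$ on $C$, the pull-back $\phi^\bullet\omega$ is a polynomial in $d_1t,\ldots,d_mt$. The \emph{length} of a monomial in these variables is its number of factors, counted with repetition. What we prove is the following more precise statement.

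\begin{theorem}\label{sharp}
Let $X,\mathcal{L},\omega,D$ and $\phi$ be as in Theorem \ref{main}, and suppose that $\phi(C)$ is not $\omega$-integral. Then $\phi^\bullet\omega\neq 0$. The least length $k$ of a monomial occurring in $\phi^\bullet\omega$ satisfies $r/m\leq k\leq r$, and
\begin{equation}\label{ineq}
h_{X,\mathcal{O}(D)}(\phi)-h_{X,\mathcal{L}}(\phi)\leq\sum_{i=1}^q N^{(m)}(D_i,\phi)+k(2g-2).
\end{equation}
\end{theorem}

For a general $\omega$, the section $\phi^\bullet\omega$ lies in a vector bundle of higher rank, so its zeros cannot be counted as for a Wronskian. In \cite{Gar22} this is handled by a vanishing theorem for twists of $(HS^m_C)_r$. It is proved by induction on $m$ through the exact sequences of the Green-Griffiths filtration, separately for $g=0$ and $g\geq1$. We replace all of this by one observation (Lemma \ref{global}): \emph{the coefficient of any one monomial of least length is already a global section of the line bundle $\phi^*\mathcal{L}\otimes K_C^{\otimes k}$}. No exact sequence, induction or case distinction is needed. We also treat $\omega$ as a function on jets, so that pull-back is composition. This removes the comparison between sheaves and local rings in \cite[Section 3.2]{Gar22}, and it reduces the passage from $C$ to $\phi(C)$ to the inverse function theorem.

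Let us indicate what is taken from earlier work. The plan of comparing forced zeros with a degree is that of \cite{Gar22}. Our Lemma \ref{local} is in substance \cite[Theorem 4.4]{Gar22}, and only its proof is shortened here. The decomposition \eqref{blocks} used in that proof also appears in the treatment by Cai, Ru and Yang \cite[Theorem 1.4]{CRY25} of a holomorphic counterpart of Theorem \ref{main}, which they attribute to Yamanoi. Lemma \ref{global} rests on the classical fact that jet coordinates transform linearly modulo products. The same fact underlies the filtration of Green and Griffiths \cite{GG80} and the degeneration of jet spaces to sums of tangent bundles in \cite[Section 4.1]{Cad17}. A related reduction to invariant jet differentials is used by Demailly \cite[Theorem 8.15]{Dem18} for entire curves. None of these results is used in our proof.

The note is organized as follows. Section \ref{prelim} fixes notation, Section \ref{lemmas} contains the two lemmas, and Section \ref{proof} proves the theorems. Section \ref{examples}, which is not needed for the proof, gives examples concerning the last term of \eqref{ineq}.

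\section{Definitions and preliminaries}\label{prelim}

All varieties are irreducible and defined over $\mathbb{C}$. We regard smooth varieties as complex manifolds and use holomorphic local coordinates.

\subsection{Hasse-Schmidt differentials as functions on jets}

An \emph{$m$-jet} of a smooth variety $Y$ is a germ of holomorphic arc $\gamma\colon(\mathbb{C},0)\to Y$, taken up to order $m$. A function $f$ defined near $\gamma(0)$ gives functions $d_0f=f,d_1f,\ldots,d_mf$ on jets by the rule
$$f(\gamma(\epsilon))\equiv\sum_{j=0}^m(d_jf)(\gamma)\,\epsilon^j\pmod{\epsilon^{m+1}}.$$
If $y_1,\ldots,y_n$ are local coordinates on $Y$, then the $d_jy_i$ with $0\leq j\leq m$ are coordinates on the space of $m$-jets.

The sheaf $HS^m_Y$ of Hasse-Schmidt differentials is the sheaf of algebras whose relative spectrum is this space; see \cite[Sections 4 and 5]{Voj07}. Thus a section of $(HS^m_Y)_r$ is a function on jets. Locally it is a polynomial in the $d_jy_i$ with $j\geq 1$, whose coefficients are functions on $Y$, and it is homogeneous of weight $r$ when $d_jy_i$ is given weight $j$. A section $\omega$ of $\mathcal{L}\otimes(HS^m_Y)_r$ has the same description once $\mathcal{L}$ is trivialized. Its pull-back by a morphism $\psi\colon Y'\to Y$ of smooth varieties is the section of $\psi^*\mathcal{L}\otimes(HS^m_{Y'})_r$ given by
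$$(\psi^\bullet\omega)(\gamma)=\omega(\psi\circ\gamma).$$
In particular $\psi^\bullet(d_jf)=d_j(f\circ\psi)$.

On a curve with coordinate $t$, Taylor's formula for a function $f(t)$ gives the \emph{chain rule}
\begin{equation}\label{chain}
\sum_{j=0}^m(d_jf)\,\epsilon^j\equiv\sum_{s=0}^m\frac{f^{(s)}(t)}{s!}\bigl((d_1t)\,\epsilon+\cdots+(d_mt)\,\epsilon^m\bigr)^s\pmod{\epsilon^{m+1}}.
\end{equation}

\subsection{Integral subvarieties, heights and counting functions}

\begin{definition}
Let $\omega\in H^0(X,\mathcal{L}\otimes(HS^m_X)_r)$. A subvariety $Z\subsetneq X$ with normalization $\nu\colon\tilde Z\to X$ is \emph{$\omega$-integral} if $\nu^\bullet\omega=0$.
\end{definition}

We only use this for curves and for smooth hypersurfaces. In both cases $\tilde Z$ is smooth, and the condition says that $\omega(\nu\circ\gamma)=0$ for every $m$-jet $\gamma$ of $\tilde Z$.

The divisor $D$ has \emph{strict normal crossings} if, at every point, local equations of the $D_i$ through that point form part of a coordinate system. For $\phi$ as in Theorem \ref{main} and $Q\in C$, let $c_i(Q)$ be the multiplicity of $Q$ in the divisor $\phi^*D_i$. The \emph{height} and the \emph{truncated counting function} are
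$$h_{X,\mathcal{L}}(\phi)=\deg\phi^*\mathcal{L},\qquad N^{(m)}(D_i,\phi)=\sum_{Q\in C}\min\{m,c_i(Q)\}.$$
Put $e(Q)=\sum_{i=1}^q\max\{c_i(Q)-m,0\}$. Since $h_{X,\mathcal{O}(D)}(\phi)=\sum_Q\sum_ic_i(Q)$, we have
\begin{equation}\label{excess}
h_{X,\mathcal{O}(D)}(\phi)-\sum_{i=1}^qN^{(m)}(D_i,\phi)=\sum_{Q\in C}e(Q).
\end{equation}

\section{Two consequences of the chain rule}\label{lemmas}

\subsection{Monomials of least length and pluricanonical forms}

Let $\mathcal{M}$ be an invertible sheaf on $C$ and let $F\in H^0(C,\mathcal{M}\otimes(HS^m_C)_r)$. By a \emph{chart} we mean an open subset of $C$ with a coordinate $t$ and a generator $\sigma$ of $\mathcal{M}$. In a chart we can write uniquely
\begin{equation}\label{expansion}
F=\sigma\otimes\sum_\alpha a_\alpha(t)\,(d_1t)^{\alpha_1}\cdots(d_mt)^{\alpha_m},
\end{equation}
where $\alpha\in\mathbb{Z}_{\geq0}^m$ runs over the solutions of $\alpha_1+2\alpha_2+\cdots+m\alpha_m=r$. The monomial with exponent $\alpha$ has length $|\alpha|=\alpha_1+\cdots+\alpha_m$, and clearly $r/m\leq|\alpha|\leq r$.

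\begin{lemma}\label{global}
Suppose that $F\neq0$. Among all exponents whose coefficient is not identically zero in some chart, fix one, $\alpha$, of least length $k$. Then the local expressions $\sigma\otimes a_\alpha(t)(dt)^k$ glue to a nonzero holomorphic section of $\mathcal{M}\otimes K_C^{\otimes k}$.
\end{lemma}

\begin{proof}
A change of $\sigma$ leaves $\sigma\otimes a_\alpha$ unchanged. Let $u$ be another coordinate. By \eqref{chain}, for $1\leq j\leq m$ we have
$$d_jt=\frac{dt}{du}\,d_ju+(\text{terms of length at least two in }d_1u,\ldots,d_mu).$$
Substitute this in \eqref{expansion}. Each monomial becomes the same monomial in the $d_ju$, multiplied by a power of $dt/du$ equal to its length, plus longer terms. No monomial of length less than $k$ occurs, so the coefficient with exponent $\alpha$ in the coordinate $u$ is exactly $a_\alpha\cdot(dt/du)^k$. As $(dt/du)^k(du)^k=(dt)^k$, the local expressions agree. The resulting section is nonzero by the choice of $\alpha$.
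\end{proof}

\subsection{Vanishing at points of high intersection multiplicity}

We now take $\mathcal{M}=\phi^*\mathcal{L}$ and $F=\phi^\bullet\omega$, with $\omega$, $D$ and $\phi$ as in Theorem \ref{main}.

\begin{lemma}\label{local}
In a chart with $t(Q)=0$, every coefficient of $\phi^\bullet\omega$ is divisible by $t^{e(Q)}$.
\end{lemma}

\begin{proof}
Renumber so that $D_1,\ldots,D_\ell$ are the components through $\phi(Q)$. Trivialize $\mathcal{L}$ near $\phi(Q)$, and choose coordinates $x_1,\ldots,x_n$ centred there with $D_i=\{x_i=0\}$ for $i\leq\ell$. Expand $\omega$ as a convergent power series in the variables $d_jx_i$ with $0\leq j\leq m$. Call $d_0x_i,\ldots,d_mx_i$ the $i$-th \emph{block} of variables.

For $i\leq \ell$, the jets of $D_i$ are those whose $i$-th block is zero. Since $D_i$ is $\omega$-integral, every monomial of the series contains a variable from the $i$-th block. The blocks are disjoint, so by grouping monomials we obtain
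\begin{equation}\label{blocks}
\omega=\sum_{0\leq j_1,\ldots,j_\ell\leq m}G_{j_1,\ldots,j_\ell}\cdot(d_{j_1}x_1)\cdots(d_{j_\ell}x_\ell),
\end{equation}
where each $G_{j_1,\ldots,j_\ell}$ is a polynomial in the $d_jx_i$, $j\geq1$, with holomorphic coefficients.

The function $f=x_i\circ\phi$ vanishes to order $c_i(Q)$ at $Q$, so $f,f',\ldots,f^{(m)}$ are all divisible by $t^{\max\{c_i(Q)-m,0\}}$. By \eqref{chain}, so is $\phi^\bullet(d_jx_i)=d_jf$ for every $j\leq m$. Hence each term of \eqref{blocks} pulls back to a multiple of $t^{e(Q)}$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sharp}}\label{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Write $\phi=\nu\circ\psi$, where $\nu\colon C'\to X$ is the normalization of $\phi(C)$. By assumption $\nu^\bullet\omega$ is a nonzero section of a vector bundle on $C'$, so it has finitely many zeros. The map $\psi\colon C\to C'$ is nonconstant, so we can pick $Q_0\in C$ where $\psi$ is unramified and such that $\psi(Q_0)$ is not one of these zeros. As $\psi$ is a local biholomorphism at $Q_0$, every jet at $\psi(Q_0)$ lifts to $C$. Thus $\phi^\bullet\omega\neq0$.

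Lemma \ref{global} now gives a nonzero section $\theta$ of $\phi^*\mathcal{L}\otimes K_C^{\otimes k}$, with $r/m\leq k\leq r$, which in each chart is a coefficient of $\phi^\bullet\omega$. By Lemma \ref{local} we have $\mathrm{ord}_Q(\theta)\geq e(Q)$ for all $Q\in C$. Counting the zeros of $\theta$, we get
$$h_{X,\mathcal{L}}(\phi)+k(2g-2)=\sum_{Q\in C}\mathrm{ord}_Q(\theta)\geq\sum_{Q\in C}e(Q).$$
In view of \eqref{excess}, this is \eqref{ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\phi(C)$ were not $\omega$-integral, then \eqref{ineq} would hold with $0<k\leq r$. Since $k(2g-2)\leq 2r\max\{0,g-1\}$, this contradicts \eqref{hyp}.
\end{proof}

\section{Hyperplanes in $\mathbb{P}^n$ and the genus term}\label{examples}

Theorem \ref{sharp} recovers the classical inequality for hyperplanes \cite{Wan96,Nog97}, including its negative term in genus zero, which is lost in Theorem \ref{main} (compare \cite[Corollary 5.4]{Gar22}).

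\begin{corollary}\label{hyperplanes}
Let $H_1,\ldots,H_q$ be hyperplanes in general position in $\mathbb{P}^n$, with $n\geq2$. If the image of $\phi\colon C\to\mathbb{P}^n$ lies in no hyperplane, then
$$(q-n-1)\deg\phi^*\mathcal{O}(1)\leq\sum_{i=1}^qN^{(n)}(H_i,\phi)+n(n+1)(g-1).$$
\end{corollary}

\begin{proof}
Let $r=n(n+1)/2$ and $W=\det(d_jX_i)_{0\leq i,j\leq n}$, where the homogeneous coordinates $X_i$ are viewed as functions through a local trivialization of $\mathcal{O}(1)$. By the Leibniz rule, multiplying all the $X_i$ by a function $\lambda$ multiplies $W$ by $\lambda^{n+1}$. Hence $W$ is a section of $\mathcal{O}(n+1)\otimes(HS^n_{\mathbb{P}^n})_r$. On a hyperplane the $X_i$ satisfy a linear relation with constant coefficients, so all hyperplanes are $W$-integral.

Locally write $\phi=[\phi_0:\cdots:\phi_n]$. By \eqref{chain}, the matrix $(d_j\phi_i)$ is the product of $(\phi_i^{(s)}/s!)$ and a triangular matrix with diagonal $1,d_1t,\ldots,(d_1t)^n$. Therefore
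$$\phi^\bullet W=\det\bigl(\phi_i^{(s)}/s!\bigr)\,(d_1t)^r.$$
This is nonzero because the $\phi_i$ are linearly independent holomorphic functions. So $\phi(C)$ is not $W$-integral, and Theorem \ref{sharp} applies with $k=r$.
\end{proof}

For a rational normal curve we have $N^{(n)}(H_i,\phi)=n$ for each $i$, so equality holds in Corollary \ref{hyperplanes}, and thus in \eqref{ineq}. On the other hand, $k$ cannot in general be replaced by $r$ in \eqref{ineq}:

\begin{example}
On $\mathbb{P}^2$ put $x=X_1/X_0$. The differential $d_2x$ has a pole of order three along $\{X_0=0\}$, so it defines a section $\omega$ of $\mathcal{O}(3)\otimes(HS^2_{\mathbb{P}^2})_2$. The line $D=\{X_1=0\}$ is $\omega$-integral. Let $\phi$ be the inclusion of the line $\{X_2=0\}$, with coordinate $t=x$. Then $\phi^\bullet\omega=d_2t$, so $k=1$ and $r=2$. Inequality \eqref{ineq} reads $-2\leq1-2k$, which would be false with $r$ in place of $k$.
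\end{example}

\end{document}
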